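\documentclass[oneside,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Stability of tangent bundles via lines]{Stability of tangent bundles over toric varieties with Picard number 2, via lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dasgupta, Dey and Khan, and of Hering, Nill and S\"u\ss, which decides (semi)stability of the tangent bundle of a nonsingular projective toric variety with Picard number 2 for every polarization. The slope of an arbitrary subsheaf is bounded by restricting its determinant to two lines through a general point. The proof uses no equivariant sheaves and no Harder--Narasimhan filtration, and it is valid in every characteristic.
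\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective toric variety of dimension $n$ and Picard number 2 over an algebraically closed field $k$. By Kleinschmidt's classification \cite{Kle}, \cite[Theorem 7.3.7]{CLS}, it is a projective bundle
\begin{equation}\label{X}
\pi\colon X=\PP\big(\cO_{\PP^s}\oplus\cO_{\PP^s}(a_1)\oplus\cdots\oplus\cO_{\PP^s}(a_r)\big)\longrightarrow\PP^s,
\end{equation}
with $r,s\geq1$, $r+s=n$ and $0\leq a_1\leq\cdots\leq a_r$. Biswas, Dey, Genc and Poddar \cite{BDGP} studied (semi)stability of the tangent bundle $\cT_X$ for several of these varieties, including the Hirzebruch surfaces and the Fano 4-folds. The general answer was found by Dasgupta, Dey and Khan \cite[Theorems 4.2.2 and 4.2.5]{DDK} over $\mathbb C$, and independently by Hering, Nill and S\"u\ss{} \cite[Theorem 1.4]{HNS} in characteristic zero. It says that if $a_r>0$, then $\cT_X$ is unstable for all polarizations unless $(a_1,\ldots,a_r)=(0,\ldots,0,1)$, and that in this last case one explicit inequality decides (semi)stability.

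The substance of the theorem is the sufficiency of that inequality, since this concerns all subsheaves of $\cT_X$. Both proofs establish it in four steps. First, stability can be tested on equivariant subsheaves (\cite[Proposition 4.13]{Kool}, \cite[Theorem 2.1]{BDGP}). Secondly, the classification of Klyachko \cite{Kly} and Perling \cite{Per} identifies the saturated equivariant subsheaves with the subspaces of an $n$-dimensional vector space (see also \cite{DDKerr}). Thirdly, a formula for the first Chern class \cite[Corollary 3.18]{Kool} gives their slopes. Finally, the subspaces spanned by rays of the fan are sorted into families and compared. The first three steps give a criterion valid for any Picard number, which also underlies the recent work \cite{Wue}.

The aim of this paper is to show that for Picard number 2 all four steps can be omitted. When $(a_1,\ldots,a_r)=(0,\ldots,0,1)$, the variety $X$ is the blowup of $\PP^n$ along a linear subspace. For any polarization $H$, the class $H^{n-1}$ is then a positive combination of a line $\ell$ of $\PP^n$ missing the centre and a line $f$ in a fibre of $\pi$. The normal bundles of these lines show that every proper subsheaf $\cF$ of $\cT_X$ satisfies
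\[
\frac{c_1(\cF)\cdot\ell}{\rank\cF}\leq1
\qquad\text{and}\qquad
\frac{c_1(\cF)\cdot f}{\rank\cF}\leq1+\frac1r .
\]
The relative tangent bundle of $\pi$ attains both bounds. Hence it has the largest slope for every $H$, and it is the only subsheaf that has to be tested.

The two ideas behind this argument are known. Testing a subsheaf of the tangent bundle on a rational curve not tangent to it is a standard device for Fano manifolds with Picard number 1; see Hwang \cite{Hwa}. Lemma \ref{curve} is an elementary form of that device. Treating the slope as a linear function of a movable curve class is the point of view of Campana--Peternell \cite{CP} and Greb--Kebekus--Peternell \cite{GKP}, and it appears in \cite{HNS} in the discussion of stability regions. The value of the largest slope is due to \cite[Lemma 4.2.4]{DDK}. Our contribution is the observation that the two lines above already give this exact value.

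The paper contains the following.
\begin{enumerate}
\item Proofs of the two theorems of \cite{DDK} on Picard number 2, in any characteristic (Theorems \ref{unstable} and \ref{main}).
\item The remaining case $X=\PP^s\times\PP^r$ (Proposition \ref{product}).
\item The answer for the anticanonical polarization in closed form (Corollary \ref{fano}).
\end{enumerate}
The separate results of \cite{DDK} on Fano 4-folds with Picard number 3 and on rank 2 bundles are not treated here. Statement numbers in \cite{DDK} and \cite{HNS} refer to the arXiv versions.

\section{Preliminaries}

In this section we fix notation and recall the textbook facts that we need.

\subsection{Stability}

Let $X$ be a nonsingular projective variety of dimension $n$ with an ample divisor $H$. Put $\deg D=D\cdot H^{n-1}$ for a divisor class $D$, and $\mu(\cF)=\deg c_1(\cF)/\rank\cF$ for a nonzero torsion free coherent sheaf $\cF$. A coherent subsheaf $\cF$ of a vector bundle $\cE$ is \emph{proper} if $0<\rank\cF<\rank\cE$. The bundle $\cE$ is \emph{(semi)stable} if $\mu(\cF)\,(\leq)<\mu(\cE)$ for all proper $\cF$, and \emph{unstable} if it is not semistable. Throughout, the sign in parentheses goes with semistability.

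Let $\cF\subset\cE$ have rank $m\geq1$. The sheaf $\det\cF=(\bigwedge^m\cF)^{**}$ is reflexive of rank one, hence a line bundle \cite[Proposition 1.9]{Har}, and its class is $c_1(\cF)$. The inclusion induces a map
\begin{equation}\label{det}
\det\cF\longrightarrow{\textstyle\bigwedge^m}\cE .
\end{equation}
We call a point $x$ \emph{general for $\cF$} if it lies in the dense open set where $\cE/\cF$ is locally free. At such a point the fibre $F_x$ of $\cF$ is an $m$-dimensional subspace of the fibre of $\cE$, and \eqref{det} has image $\bigwedge^mF_x\neq0$.

\subsection{Projective bundles}

Let $X$ be as in \eqref{X}, where $\PP$ parametrizes rank one quotients. Set $a_0=0$ and $A=a_1+\cdots+a_r$. Then $\Pic X=\Z\eta\oplus\Z\xi$, where $\eta$ and $\xi$ are the classes of $\pi^*\cO_{\PP^s}(1)$ and $\cO_X(1)$. In \cite{DDK} they are denoted by $D_{v_0}$ and $D_{e_0}$. Both are nef and neither is ample, so the polarizations are
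\[
H=a\eta+b\xi,\qquad a,b>0.
\]
Intersection numbers are determined by
\begin{equation}\label{ring}
\eta^{s+1}=0,\qquad \eta^s\xi^r=1,\qquad \prod_{i=0}^r(\xi-a_i\eta)=0 .
\end{equation}
We write
\[
p=\deg\eta,\qquad q=\deg\xi .
\]
The classes $\eta$ and $\xi-a_r\eta$ are effective and nonzero. Hence $p>0$ and $q>a_rp$. In particular $q>p$ when $a_r>0$.

Let $\cV$ be the relative tangent bundle of $\pi$ and let $\cW=\pi^*\cT_{\PP^s}$. The tangent sequence and the relative Euler sequence are
\begin{equation}\label{seq}
0\to\cV\to\cT_X\to\cW\to0,
\qquad
0\to\cO_X\to\bigoplus_{i=0}^r\cO_X(\xi-a_i\eta)\to\cV\to0 .
\end{equation}
They give
\begin{equation}\label{slopes}
\mu(\cV)=\frac{(r+1)q-Ap}{r},\qquad
\mu(\cW)=\frac{(s+1)p}{s},\qquad
\mu(\cT_X)=\frac{r\mu(\cV)+s\mu(\cW)}{r+s}.
\end{equation}

\section{Subsheaves of the tangent bundle along rational curves}

\subsection{A bound for the first Chern class}

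The next lemma is our only tool for controlling subsheaves. The curve in it is allowed to meet the locus where $\cF$ fails to be a subbundle.

\begin{lemma}\label{curve}
Let $X$ be a nonsingular projective variety, let $\cF\subset\cT_X$ have rank $m\geq1$, and let $x$ be general for $\cF$. Let $C\cong\PP^1$ be a curve in $X$ through $x$ whose normal bundle $\cN$ is a sum of line bundles of degree at most $1$. Then $c_1(\cF)\cdot C\leq m+1$. If $T_xC\not\subset F_x$, then $c_1(\cF)\cdot C\leq m$.
\end{lemma}

\begin{proof}
By \eqref{det}, the line bundle $(\det\cF)|_C$ has a nonzero map to the middle term of
\[
0\to\cT_C\otimes{\textstyle\bigwedge^{m-1}}\cN\to{\textstyle\bigwedge^m}\cT_X|_C\to{\textstyle\bigwedge^m}\cN\to0 .
\]
Hence it has a nonzero map to one of the outer terms. These are sums of line bundles of degree at most $m+1$ and at most $m$ respectively, which proves the first bound. If $T_xC\not\subset F_x$, then $F_x$ injects into $T_xX/T_xC$. So the map to $\bigwedge^m\cN$ is nonzero at $x$, which proves the second.
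\end{proof}

\subsection{Lines in the fibres}

Let $X$ be as in \eqref{X}. All lines in fibres of $\pi$ have the same numerical class $f$, with $\xi\cdot f=1$ and $\eta\cdot f=0$. The normal bundle of such a line is an extension of $\cO^{\oplus s}$ by $\cO(1)^{\oplus(r-1)}$. This extension splits because $H^1(\PP^1,\cO(1))=0$, so Lemma \ref{curve} applies.

\begin{cor}\label{fibre}
Every subsheaf $\cF\subset\cT_X$ of rank $m\geq1$ satisfies $c_1(\cF)\cdot f\leq m+m/r$.
\end{cor}

\begin{proof}
Let $x$ be general for $\cF$. If $m\geq r$, apply the first bound of Lemma \ref{curve} to any line through $x$ in its fibre. If $m<r$, some line through $x$ in this fibre $\PP^r$ is not tangent to $F_x$, and the second bound applies.
\end{proof}

\section{Stability of the tangent bundle for Picard number 2}

From now on $X$ is as in \eqref{X}. Note that $A=0$ means $X=\PP^s\times\PP^r$, and $A=1$ means $(a_1,\ldots,a_r)=(0,\ldots,0,1)$.

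\subsection{The unstable cases}

\begin{thm}[{\cite[Theorem 4.2.2]{DDK}, \cite[Theorem 1.4]{HNS}}]\label{unstable}
Suppose that $a_r>0$ and $(a_1,\ldots,a_r)\neq(0,\ldots,0,1)$. Then $\cT_X$ is unstable for every polarization.
\end{thm}

\begin{proof}
Here $A\geq2$ and $q>p>0$. The summand $\cO_X(\xi)$ in the Euler sequence has positive degree, so it is not contained in the kernel $\cO_X$. It therefore embeds in $\cV\subset\cT_X$, as a subsheaf of slope $q$. By \eqref{slopes},
\[
n\big(q-\mu(\cT_X)\big)=(s-1)(q-p)+(A-2)p .
\]
So $\cO_X(\xi)$ destabilizes $\cT_X$, unless $s=1$ and $A=2$. In that case $\mu(\cT_X)=q$, and \eqref{ring} gives $\xi^{r+1}=2$, whence $p=b^r$ and $q=2b^r+rab^{r-1}$. Thus $\mu(\cW)=2p<\mu(\cT_X)$, and $\cV$ destabilizes $\cT_X$.
\end{proof}

\begin{rmk}
The subsheaf $\cO_X(\xi)$ is the one used in \cite{DDK} for $r\geq2$. When $s=1$ and $A=2$ its slope equals $\mu(\cT_X)$, which is why we treat this case separately.
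\end{rmk}

\subsection{The blowup of projective space along a linear subspace}

Let $A=1$. Then $X$ parametrizes the one-dimensional subspaces of the fibres of $\cO_{\PP^s}^{\oplus r}\oplus\cO_{\PP^s}(-1)$, that is,
\[
X=\big\{([u],[z:w])\in\PP^s\times\PP^n \ :\ z\in k^r,\ w\in ku\subset k^{s+1}\big\},
\]
and $\xi$ is the pullback of the hyperplane class of $\PP^n$. The projection to $\PP^n$ is an isomorphism over the complement $U$ of $\Lambda=\{w=0\}\cong\PP^{r-1}$. We regard $U$ as an open subset of $X$, on which $\pi$ is the linear projection from $\Lambda$. A line $\ell$ of $\PP^n$ contained in $U$ has normal bundle $\cO(1)^{\oplus(n-1)}$, and $\xi\cdot\ell=\eta\cdot\ell=1$. Every divisor class $D$ satisfies
\begin{equation}\label{split}
\deg D=p\,(D\cdot\ell)+(q-p)\,(D\cdot f),
\end{equation}
since this holds for $D=\eta$ and for $D=\xi$.

\begin{lemma}\label{max}
If $A=1$, then $\mu(\cF)\leq\mu(\cV)$ for every proper subsheaf $\cF$ of $\cT_X$ and every polarization.
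\end{lemma}

\begin{proof}
Let $m=\rank\cF$ and let $x\in U$ be general for $\cF$. The lines through $x$ which meet $\Lambda$ lie in the $r$-plane spanned by $x$ and $\Lambda$. The tangent space of this plane and $F_x$ are proper subspaces of $T_xX$, so some vector lies in neither. The line $\ell$ through $x$ in that direction is contained in $U$ and is not tangent to $F_x$. Hence $c_1(\cF)\cdot\ell\leq m$ by Lemma \ref{curve}. As $q>p>0$, equation \eqref{split} and Corollary \ref{fibre} give
\[
\mu(\cF)\leq p+(q-p)\Big(1+\frac1r\Big)=\frac{(r+1)q-p}{r}=\mu(\cV).\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 4.2.5]{DDK}, \cite[Theorem 1.4]{HNS}}]\label{main}
Let $X=\PP(\cO_{\PP^s}^{\oplus r}\oplus\cO_{\PP^s}(1))$ with $r,s\geq1$ and $n=r+s$, and let $H=a\eta+b\xi$ with $a,b>0$. Then $\cT_X$ is (semi)stable with respect to $H$ if and only if
\[
\sum_{i=r-1}^{n-1}\binom{n-1}{i}a^{n-1-i}b^i
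\ \ (\leq)<\ \
\frac{sr+s+r}{s(r+1)}\sum_{i=r}^{n-1}\binom{n-1}{i}a^{n-1-i}b^i .
\]
\end{thm}

\begin{proof}
Since $\cV$ is itself a proper subsheaf, Lemma \ref{max} and \eqref{slopes} show that
\begin{align*}
\cT_X\text{ is (semi)stable}
&\iff\mu(\cV)\,(\leq)<\mu(\cT_X)
\iff\mu(\cV)\,(\leq)<\mu(\cW)\\
&\iff s(r+1)\,q\ (\leq)<(sr+s+r)\,p .
\end{align*}
By \eqref{ring} we have $\xi^{r+1}=\xi^r\eta$, so $\eta^{n-i}\xi^i$ equals $1$ for $i\geq r$, while it equals $0$ for $i<r$. Expanding $H^{n-1}$, we find that $q$ is the sum on the left of the statement and $p$ is the sum on the right.
\end{proof}

\subsection{Products and Fano varieties}

The two theorems are now proved. For completeness we derive the known answer for products (see \cite[Theorem 1.4]{HNS}, and \cite{Ste} for $H=-K_X$).

\begin{prop}\label{product}
The tangent bundle of $X=\PP^s\times\PP^r$ is never stable. It is semistable with respect to $H=a\eta+b\xi$ if and only if $(r+1)a=(s+1)b$.
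\end{prop}

\begin{proof}
Let $\cF\subset\cV$ have rank $m\geq1$, and let $g$ be a line in a slice $\PP^s\times\{y\}$ through a point general for $\cF$. The bundle $\cV|_g$ is trivial, so $c_1(\cF)\cdot g\leq0$ by \eqref{det}. Since $\deg D=p\,(D\cdot g)+q\,(D\cdot f)$ for all $D$, Corollary \ref{fibre} gives $\mu(\cF)\leq(1+1/r)q=\mu(\cV)$. Thus $\cV$ is semistable, and by symmetry so is $\cW$. Hence $\cT_X=\cV\oplus\cW$ is semistable exactly when $\mu(\cV)=\mu(\cW)$, and as a direct sum it is not stable. Finally $p=\binom{n-1}{r}a^{s-1}b^r$ and $q=\binom{n-1}{r-1}a^sb^{r-1}$, so that $\mu(\cV)/\mu(\cW)=(r+1)a/\big((s+1)b\big)$.
\end{proof}

By \eqref{seq} we have $-K_X=(s+1-A)\eta+(r+1)\xi$, so $X$ is Fano exactly when $A\leq s$. The following is \cite[Corollary 4.2.7]{DDK}, with the inequality in part (3) of that statement evaluated.

\begin{cor}\label{fano}
Let $X$ be Fano and let $H=-K_X$. Then $\cT_X$ is not stable. It is semistable if and only if $A=0$ or $A=s=1$.
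\end{cor}

\begin{proof}
By Theorem \ref{unstable} and Proposition \ref{product} we may assume that $A=1$, so $a=s$ and $b=r+1$. Put $t_i=\binom{n-1}{i}a^{n-1-i}b^i$. Then
\[
\frac{t_{i+1}}{t_i}=\frac{n-1-i}{s}\cdot\frac{r+1}{i+1},
\]
which equals $(r+1)/r$ for $i=r-1$ and is less than $1$ for $i\geq r$. The inequality of Theorem \ref{main} is equivalent to $s(r+1)t_{r-1}\,(\leq)<r(t_r+\cdots+t_{n-1})$, and hence to
\[
s\,t_r\ (\leq)<\ t_r+\cdots+t_{n-1}.
\]
The right side has $s$ strictly decreasing terms. So the two sides are equal for $s=1$, and the left side is larger for $s\geq2$.
\end{proof}

\end{document}
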